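# Baryon number fluctuations and the Silver Blaze property at non-vanishing temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study baryon number fluctuations in the Polyakov–quark-meson model, using functional renormalisation group flows in which every retained propagator and vertex has its complete frequency dependence. Fu, Pawlowski, Rennecke and Schaefer secured the Silver Blaze property at $T=0$ with a two-loop frequency sum. We prove a finite-temperature version for self-consistent vertex expansions of any finite order. If the vacuum flow is regular and gapped, the low-temperature pressure is a convergent series in the baryon fugacity, with explicit exponential bounds on its coefficients. For Yukawa truncations with an isolated quark pole we also determine the leading coefficient, including the Polyakov loop contributions. The kurtosis then tends to unity exponentially fast throughout the Silver Blaze region. For a stiff Polyakov loop potential it crosses the density onset along a parameter-free curve. The assumptions on the matter sector concern only the vacuum. We verify them at weak coupling, but the derivations use no expansion in the couplings.

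## I. Introduction

Cumulants of the net baryon number are central to the search for the critical end point of QCD. Functional methods now provide them at densities beyond the reach of the lattice [1–4]. Since cumulants are high derivatives of the pressure with respect to the chemical potential $\mu$, they amplify any spurious $\mu$-dependence of a truncation.

An exact constraint on this dependence is the Silver Blaze property [5]: at $T=0$, nothing observable changes until $\mu$ reaches a threshold. It was derived for $\Phi$-derivable approximations in [6]. For the functional renormalisation group (FRG) it was derived in [7], by a contour shift that presupposes the absence of poles. Fu, Pawlowski, Rennecke and Schaefer [1] built it into the equation of state through a frequency-dependent quark anomalous dimension. This led to a two-loop Matsubara sum, while the other couplings were evaluated at fixed frequencies.

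Fluctuations, however, are thermal observables, and the contour argument does not carry over to discrete frequencies [8]. What is known at low temperature rests on quasi-particle forms of the quark loop. The Polyakov loop then drives the kurtosis to its hadronic value [2,9], and thermal windings organise into mesonic and baryonic combinations [10]. Mari Surkau and Reinosa [11] recently gave a largely model-independent analysis with a one-loop matter potential, and left higher orders open.

In the present work we control the low-temperature regime of fully frequency-dependent flows. We prove that the thermal flow exists, and bound its deviation from the shifted vacuum flow. We then obtain the asymptotics of all baryon number susceptibilities, both below and across the onset. To our knowledge, such results have not been derived for any self-consistent frequency-dependent flow.

Several ingredients are borrowed. Norm estimates of this type are standard in the fermionic renormalisation group [12]. The periodicity in the chemical potential is due to Roberge and Weiss [13], and the associated fugacity coefficients were studied in this model in [14]. The power counting at the onset is guided by the zero-density quantum critical point of the dilute Fermi gas [15].

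Section II defines the flows. Section III treats correlation functions and the effective potential at finite density, and Sec. IV derives the baryon number fluctuations. We conclude in Sec. V. The technical estimates are given in two appendices.

## II. FRG for the low-energy effective theory

We use the model of [1] with $N_c=3$ and $N_f=2$. At the cutoff $\Lambda$ its matter part is

$$
\Gamma_\Lambda=\int_x\Big\{\bar q\big[\gamma_\mu\partial_\mu-\gamma_0(\mu+iA_0)\big]q+\tfrac12(\partial_\mu\phi)^2+h\,\bar q\,(T^0\sigma+i\gamma_5\vec T\vec\pi)\,q+V_\Lambda(\rho)-c_\sigma\sigma\Big\}. \tag{1}
$$

Here $\phi=(\sigma,\vec\pi)$, $\rho=\phi^2/2$, and $V_\Lambda$ is a polynomial. We solve the Wetterich equation $\partial_k\Gamma_k=\frac12\mathrm{STr}\,G_k\dot R_k$ [16], where $\dot R=\partial_kR$, with the flat spatial regulators [17]

$$
R^\phi_k=(k^2-\vec p^{\,2})\,\theta(k-|\vec p|),\qquad R^q_k=i\vec\gamma\cdot\vec n\,(k-|\vec p|)\,\theta(k-|\vec p|),\qquad \vec n=\vec p/|\vec p|.
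$$

The background $A_0$ is constant and diagonal in colour. Let $P_a$ be the eigenvalues of the Polyakov loop, $\beta=1/T$ and $\zeta=e^{\beta\mu}$. We define

$$
\nu_a=\mu+iA_0^a+i\pi T,\qquad z_a=e^{\beta\nu_a}=-\zeta P_a . \tag{2}
$$

The term $i\pi T$ makes the quarks periodic in time. We regard the $\nu_a$ as three independent complex chemical potentials, also at $T=0$.

We expand $\Gamma_k$ about a fixed background $\sigma_0$, as in [18], and keep vertices with up to $N\ge4$ legs. Their frequency dependence is never approximated. We distinguish two classes:

* In a **general truncation**, the spatial momenta of the vertices are either all kept or all set to zero. Interaction vertices with prescribed numbers of quark and meson legs may be dropped. Multi-quark vertices are allowed.
* The **Yukawa truncation** keeps all vertices with at most two quark legs, at zero spatial momenta.

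The flow of [1] is not literally of this form. It fixes the frequencies of most couplings and puts running wave function renormalisations into the regulators.

We work in Euclidean time. Write $\Gamma^{(2)}=G_\circ^{-1}+K^{(2)}$, where $G_\circ$ is a free propagator with a large auxiliary mass. Put $K^{(n)}=\Gamma^{(n)}$ for $n\ne2$. The flow reads

$$
\partial_kK^{(n)}=F^{(n)}_\beta(K)=\sum_{\rm diagrams}\int_{\vec q}\mathrm{tr}\,[\,S\,K\,G\,K\cdots G\,K\,],\qquad S=G\dot RG, \tag{3}
$$

with the usual signs and symmetry factors. For $n=0$ the right-hand side is $\frac12\int_{\vec q}\mathrm{str}\,\dot R\,G(\tau=0)$, where $G(0)$ is the mean of the two one-sided limits. The chemical potentials enter only through the term $-\nu_a\gamma_0\delta(\tau)$ in $K_\Lambda^{(2)}$.

Each $K^{(n)}$ is a complex measure in the relative times, so local terms are included. Let $\mathrm{diam}\,\tau$ be the largest time difference. At $T=0$ we use the norms

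$$
\|K\|_\varepsilon=\sum_{\rm components}\sup_{\vec p}\int e^{\varepsilon\,\mathrm{diam}\,\tau}\,|K|(d\tau),\qquad 
\|G\|_{\infty,\varepsilon}=\sup_{\vec p,\tau}e^{\varepsilon|\tau|}|G(\tau,\vec p)|. \tag{4}
$$

On the thermal circle we use the same norms without weights. A flow at $T=0$ is called **regular** if, for some $\varepsilon>0$, both $\|K_k\|_\varepsilon$ and $\|G_k\|_\varepsilon$ are bounded on $0\le k\le\Lambda$. This means that the flow has no singularity and that the theory is gapped. Throughout we assume:

**(V)** The vacuum flow, $T=\nu=0$, is regular, and $\sigma_0$ is a non-degenerate minimum of its potential at $k=0$.

The potential $V(\sigma)$ is the Taylor polynomial formed from the mesonic vertices at zero momentum and $k=0$, including $-c_\sigma\sigma$. With $\Omega=V+V_{\rm glue}$, the observables are

$$
p=\Omega_{\rm vac}-\Omega\big|_{\rm EoM},\qquad \chi_n^B=\frac{\partial^n(p/T^4)}{\partial(\mu_B/T)^n},\qquad \kappa\sigma^2=\frac{\chi_4^B}{\chi_2^B},\qquad \mu_B=3\mu .
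$$

We always follow the solution of the equations of motion (EoM) that is connected to the vacuum. Below, $C$ and $c$ denote positive constants independent of $T$, $k$ and $\nu$.

### A. The Polyakov loop potential

The $P_a$ are the roots of $P^3-3LP^2+3\bar LP-1$. On a small polydisc $|L|,|\bar L|\le r$ they are holomorphic, close to the cube roots of unity, and obey $\frac12<|P_a|<2$. We assume

$$
V_{\rm glue}=u(T)\big[L\bar L+w(T)(L^3+\bar L^3)+\dots\big],\qquad u\ge c\,T^\alpha,\qquad w\le0, \tag{5}
$$

for some $\alpha$, where the dots start at fourth order. The bracket is holomorphic and bounded on the polydisc, uniformly at low $T$. It is invariant under centre transformations and under $L\leftrightarrow\bar L$. We call the potential **stiff** if $T^{5/2}/u\to0$ as $T\to0$.

The potential of [19], used in [1], is

$$
V_{\rm glue}/T^4=-\tfrac{a_T}2L\bar L+b_T\ln\!\big[1-6L\bar L+4(L^3+\bar L^3)-3(L\bar L)^2\big]+\tfrac{c_T}2(L^3+\bar L^3)+d_T(L\bar L)^2 .
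$$

It has $u=-T^4(6b_T+a_T/2)$ and $uw=T^4(4b_T+c_T/2)$. For $t=T/T_0\to0$ the tabulated coefficients $a_T,c_T,d_T$ stay finite, while $b_T\simeq-0.327\,t^{-5.856}$. Hence (5) holds, $w\to-2/3$, and the potential is stiff. With the rescaling $t\to1+0.57(t-1)$ of [20], one has $u\propto T^4$ instead. Then (5) still holds, because $a_T,b_T,c_T$ are negative at $t=0.43$, but the potential is not stiff.

We shall repeatedly use the following fact. Let $U(L,\bar L)$ be holomorphic with $|U-U(0,0)|\le\eta u$, where $\eta$ is small. The stationarity conditions for $V_{\rm glue}+U$ read

$$
(\bar L,L)=-\nabla\big[(V_{\rm glue}+U)/u-L\bar L\big].
$$

By Cauchy's estimates, this is a contraction on a smaller, fixed polydisc. There is therefore a unique stationary point in it, which depends holomorphically on parameters, and

$$
L,\bar L=O(\eta),\qquad (V_{\rm glue}+U)\big|_{\rm EoM}=U(0,0)+O(\eta^2u). \tag{6}
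$$

## III. Correlation functions at finite density

### A. Silver Blaze at vanishing temperature

For a vertex with time arguments $\tau_i$, define

$$
Q_a=\sum_{\bar q_a\ \rm legs}\tau_i-\sum_{q_a\ \rm legs}\tau_i,\qquad Q=\sum_aQ_a .
$$

These are translation invariant, since the number of quarks of each colour is conserved. The substitution $q_a\to e^{-\nu_a\tau}q_a$, $\bar q_a\to e^{\nu_a\tau}\bar q_a$ acts as

$$
\Gamma^{(n)}\to e^{\nu\cdot Q}\,\Gamma^{(n)},\qquad G_{q_a}(\tau)\to e^{\nu_a\tau}G_{q_a}(\tau). \tag{7}
$$

It turns the vacuum initial condition into the one at chemical potential $\nu$. The regulators are local in time, so the exponentials cancel at each internal time in (3). Thus (7) maps solutions to solutions whenever the transformed norms are finite.

Let $\mu_*$ be the supremum of all $m$ such that the $T=0$ flow with $\nu_a=\mu$ is regular for every $|\mu|\le m$.

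**Result 1.** *In a general truncation, $\mu_*>0$. For $|\mu|<\mu_*$ the flow is the image (7) of the vacuum flow. Moreover, $\mu_*$ is the supremum of all $m$ for which $e^{\pm mQ}K_k$ and $e^{\pm m\tau}G_{q,k}$, evaluated in the vacuum, have bounded norms for some $\varepsilon>0$.*

*Proof.* By the stability property of App. A.1, a regular flow stays regular under small complex changes of $\nu$, and depends holomorphically on $\nu$. Hence $\mu_*>0$. For $m<\mu_*$, compactness provides $\varepsilon,\delta>0$ such that the flow is uniformly regular on the convex set

$$
\mathcal U=\{\nu:\ \max_a|\nu_a-\mu|<\delta\ \text{ for some }\mu\in[-m,m]\}.
$$

For imaginary $\nu$, the map (7) preserves the weights in (4). By uniqueness it gives the solution. Now pair both the solution and the image (7) with a test function of compact support in time. Both pairings are holomorphic on $\mathcal U$ and agree for imaginary $\nu$, so they agree on $\mathcal U$. In particular, the weighted vacuum norms are bounded.

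Conversely, suppose that these norms are bounded for some $m$. Since $e^{\mu Q}\le e^{mQ}+e^{-mQ}$, the map (7) yields a regular solution for each $|\mu|\le m$. ∎

In frequency space, (7) is the shift found in [6,7]. Result 1 adds that the shift remains valid for as long as the flow remains regular, and that this range can be read off from the vacuum.

### B. Silver Blaze at finite temperature

We compare the two temperatures by periodisation,

$$
(\mathrm{Per}\,K)(\tau)=\sum_{j\in\mathbb Z^{n-1}}K(\tau+j\beta).
$$

This simply restricts the Fourier transform to Matsubara frequencies.

**Result 2.** *Consider a general truncation and let $m<\mu_*$. For sufficiently small $T$ and $\nu\in\mathcal U$, the thermal flow exists down to $k=0$ and is holomorphic in $\nu$. It satisfies*

$$
\big\|K_k^{T}(\nu)-\mathrm{Per}\,K_k^{T=0}(\nu)\big\|\le C\,e^{-\varepsilon/T}. \tag{8}
$$

*Proof.* The trajectory $\mathrm{Per}\,K^{T=0}_k$ has the correct initial value, because (1) is local. Its vertices and propagators are bounded uniformly in $T$. By App. A.2 it solves the thermal flow up to an error $O(e^{-\varepsilon/T})$. The stability property of App. A.1 gives the claim. ∎

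Thus each thermal vertex equals the vacuum vertex at shifted frequencies, up to an exponentially small error that is uniform in the frequencies.

Mesonic vertices have $Q_a=0$, and periodisation preserves their integrals. By (8), the coefficients of $V(\sigma)$ therefore differ from their vacuum values by $O(e^{-\varepsilon/T})$. By (V), there is a unique stationary point near $\sigma_0$. We denote its value, relative to the vacuum, by

$$
U=V\big|_{\sigma_{\rm EoM}}-\Omega_{\rm vac},\qquad |U|\le Ce^{-\varepsilon/T}. \tag{9}
$$

On the thermal circle, (7) remains well defined for $\nu_a\in2\pi iT\mathbb Z$, and it leaves $V$ unchanged. By uniqueness, $U$ is a single-valued holomorphic function of $z_1,z_2,z_3$. Colour symmetry makes it symmetric in the $z_a$, and charge conjugation gives $U(z)=U(1/z)$.

### C. The effective potential at the onset

For sharp asymptotics we need to know how the quark propagator becomes singular. We now restrict ourselves to the Yukawa truncation. Let $\hat f(\omega)=\int d\tau\,e^{\omega\tau}f(\tau)$. For $|\vec q|<k$ the vacuum quark propagator is

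$$
\hat G_{q,k}(\omega)=\frac{B_k(\omega)+\gamma_0A_k(\omega)-ik\,\vec\gamma\cdot\vec n}{\Delta_k(\omega)},\qquad \Delta_k=B_k^2-A_k^2+k^2 . \tag{10}
$$

Here $A_k-\omega$ and $B_k$ are transforms of finite measures. By charge conjugation and reality, $A_k$ is odd, $B_k$ is even, and both are real for real $\omega$. We assume that the quark pole $M$ is isolated in the following sense.

**(P1)** There are rates $0<m_2\le m_1<M<m_1+m_2$ such that, uniformly in $k$, the vacuum vertices are integrable with the weight $e^{m_1|Q|+m_2\,\mathrm{diam}\,\tau}$. The quark and meson propagators are integrable with the weights $e^{m_1|\tau|}$ and $e^{m_2|\tau|}$, respectively.

**(P2)** In the strip $|\mathrm{Re}\,\omega|\le M$, the function $\Delta_k$ has no zeros for $k>0$. For $k=0$ it has only the simple zeros $\pm M$.

The first condition places the quark–meson continuum above the pole. The second says that the regulator raises the pole. Appendix A.4 proves (V), (P1) and (P2) at weak coupling.

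We introduce the kinetic mass $M_*>0$ and the abbreviations

$$
M_*=-\tfrac12\Delta_0'(M),\qquad \mathcal N=2N_fT\Big(\frac{M_*T}{2\pi}\Big)^{3/2},\qquad x_a=-z_ae^{-M/T},\qquad \bar x_a=-z_a^{-1}e^{-M/T}.
$$

Let $\mathcal X\subset\mathbb C\setminus(-\infty,-1]$ be compact, star-shaped about $0$, and contain the disc $|x|\le\frac12$.

**Result 3.** *Assume (P1) and (P2). Then $\mu_*=M$. For small $T$ and all $x_a,\bar x_a\in\mathcal X$, the flow exists down to $k=0$, and uniformly*

$$
U=\mathcal N\sum_{a=1}^3\big[\mathrm{Li}_{5/2}(-x_a)+\mathrm{Li}_{5/2}(-\bar x_a)\big]+O(T^3). \tag{11}
$$

The proof is given in App. B. The domain includes chemical potentials that exceed $M$ by any fixed multiple of $T$. Since $\mathcal N\propto T^{5/2}$, the frequency-dependent interactions affect the leading term only through the two vacuum numbers $M$ and $M_*$. All remaining effects, including the shift of the condensate, are of relative order $T^{1/2}$.

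## IV. Results for baryon number fluctuations

We now solve the equations of motion for the Polyakov loop.

**Result 4.** *Consider a general truncation and let $m<\mu_*$. For small $T$ and $|\mu_B|\le3m$,*

$$
p=p_0(T)+2\sum_{j\ge1}p_j(T)\cosh\frac{j\mu_B}T,\qquad |p_j|\le C\,e^{-3mj/T}. \tag{12}
$$

*Consequently, for $n\ge1$ and $|\mu_B|\le3m-T$,*

$$
T^4\chi_n^B=p_1\big[e^{\mu_B/T}+(-1)^ne^{-\mu_B/T}\big]+O\big(e^{-2(3m-|\mu_B|)/T}\big). \tag{13}
$$

*Proof.* Let $e^{-m/T}\le|\zeta|\le e^{m/T}$ and $|L|,|\bar L|\le r$. We can choose the logarithms in (2) such that $|\nu_a-T\ln|\zeta||\le(\pi+\ln2)T$. Then $\nu\in\mathcal U$ for small $T$. By (5) and (9), $U/u$ is exponentially small, so (6) applies. Hence $p(\zeta)$ is holomorphic on the annulus and bounded uniformly in $T$.

The transformation

$$
(\zeta,L,\bar L)\to(e^{2\pi i/3}\zeta,\ e^{-2\pi i/3}L,\ e^{2\pi i/3}\bar L) \tag{14}
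$$

only permutes the $z_a$, and it preserves $V_{\rm glue}$. The map $(\zeta,L,\bar L)\to(1/\zeta,\bar L,L)$ is also a symmetry of $\Omega$. Since the stationary point is unique, $p$ is invariant under $\zeta\to e^{2\pi i/3}\zeta$ and $\zeta\to1/\zeta$. Its Laurent series therefore has the form (12). Cauchy's estimate on $|\zeta|=e^{m/T}$ bounds the coefficients. Differentiating and summing the terms with $j\ge2$ gives (13). ∎

This is the Silver Blaze property at finite temperature. No terms with the baryon number of a quark or a diquark appear in the pressure. Up to the stated error, all cumulants are those of a Skellam distribution.

To pass to ratios of cumulants we need a lower bound on $p_1$, which Result 3 supplies.

**Result 5.** *Consider the Yukawa truncation with (P1) and (P2).*

*(a) As $T\to0$,*

$$
p_1=e^{-3M/T}\left[\frac{\mathcal N}{3^{3/2}}+\frac{9\,\mathcal N^2}{2^{3/2}\,u}-\frac{27\,w\,\mathcal N^3}{u^2}\right]\big(1+O(T^{1/2})\big). \tag{15}
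$$

*For every $m<M$ and $|\mu_B|\le3m-T$,*

$$
\kappa\sigma^2=1+O\big(e^{-(3m-|\mu_B|)/T}\big). \tag{16}
$$

*The same holds for every ratio $\chi^B_{n+2}/\chi^B_n$ with $n\ge1$, where $\mu_B\neq0$ if $n$ is odd.*

*(b) Let the potential be stiff, and let $\lambda=e^{(\mu_B-3M)/T}$ range over a compact subset of $(0,\infty)$. Then, for $n\ge1$,*

$$
T^4\chi_n^B=-\frac{\mathcal N}{3^{3/2}}\Big[\mathrm{Li}_{5/2-n}(-\lambda)+O\big(T^{1/2}+T^{5/2}/u\big)\Big],\qquad 
\kappa\sigma^2\ \longrightarrow\ \frac{\mathrm{Li}_{-3/2}(-\lambda)}{\mathrm{Li}_{1/2}(-\lambda)} . \tag{17}
$$

*Proof of (a).* Put $\xi=\zeta e^{-M/T}$, so that $x_a=\xi P_a$. By Result 3, $|U|\le CT^{5/2}$ on the polyannulus $2e^{-M/T}<|z_a|<\frac12e^{M/T}$. The Laurent coefficient of $z_1^{j_1}z_2^{j_2}z_3^{j_3}$ is therefore at most $CT^{5/2}(2e^{-M/T})^{|j_1|+|j_2|+|j_3|}$.

Consider the circle $|\xi|=e^{-\delta/T}$ with $0<\delta<M/2$. On it, all monomials with a negative exponent add up to $O(e^{-(2M-\delta)/T})$. Dropping them changes the stationary value by the same order. Indeed, along a linear interpolation, the derivative of the stationary value equals the perturbation at the stationary point. The resulting error in $p_1e^{3M/T}$ is $O(e^{-(2M-4\delta)/T})$, which is negligible.

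The remaining part $U_+$ is a symmetric power series in the $x_a$. It is thus a series in the elementary symmetric polynomials $3L\xi$, $3\bar L\xi^2$ and $\xi^3$:

$$
-U_+=\text{const}+3I_1L\xi+3I_2\bar L\xi^2+I_3\xi^3+\text{products of these}.
$$

With $y=e^{-\vec p^{\,2}/2M_*T}$ we have

$$
-\mathcal N\sum_a\mathrm{Li}_{5/2}(-x_a)=2N_fT\int\!\frac{d^3p}{(2\pi)^3}\,\ln\big(1+3L\xi y+3\bar L\xi^2y^2+\xi^3y^3\big).
$$

Each $I_j$ is a fixed linear combination of Taylor coefficients in the $x_a$. Cauchy's formula on $|x_a|=\frac14$ and (11) therefore give

$$
I_j=\mathcal N\,j^{-3/2}\big(1+O(T^{1/2})\big). \tag{18}
$$

By (6), the stationary point of $V_{\rm glue}+U_+$ is holomorphic on the disc $|\xi|\le e^{-\delta/T}$. Covariance under (14) implies $\bar L=O(\xi)$ and $L=O(\xi^2)$. Up to a constant and terms of order $\xi^6$, the function to be made stationary is

$$
3I_1L\xi+3I_2\bar L\xi^2+I_3\xi^3-uL\bar L-uw\bar L^3 .
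$$

The equation for $L$ gives $\bar L=3I_1\xi/u+O(\xi^4)$. The coefficient of $\xi^3$ in the pressure is then

$$
I_3+\frac{9I_1I_2}{u}-\frac{27wI_1^3}{u^2}.
$$

Since $u>0$ and $w\le0$, these terms cannot cancel, and (18) yields (15).

In particular, $p_1\ge cT^{5/2}e^{-3M/T}$. Apply (12) with some $m'<M$ that satisfies $6m'-3M>3m$. Dividing the terms with $j\ge2$ by the first one gives (16). For odd $n$, use $|\sinh jv|\le j\,e^{(j-1)|v|}|\sinh v|$.

*Proof of (b).* The rays through the cube roots of unity avoid the negative real axis. We can therefore choose $\mathcal X$, and shrink $r$, such that Result 3 applies in a fixed complex neighbourhood of the given range of $\ln\lambda$. Now (6) holds with $\eta=O(T^{5/2}/u)$. At $L=\bar L=0$,

$$
\sum_a\mathrm{Li}_{5/2}(-\xi P_a)=3^{-3/2}\,\mathrm{Li}_{5/2}(-\xi^3),
$$

and the antiquark terms are exponentially small. Hence

$$
p=-3^{-3/2}\,\mathcal N\,\mathrm{Li}_{5/2}(-\lambda)+O(T^3+T^5/u). \tag{19}
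$$

Cauchy's formula in $\ln\lambda$ gives the derivatives. The ratio follows because $-\mathrm{Li}_{1/2}(-\lambda)>0$. ∎

The second and third terms of (15) are generated by the propagator and the cubic vertex of the Polyakov loop. For $u\propto T^4$ and $w$ bounded away from zero, the three terms scale as $T^{5/2}$, $T$ and $T^{-1/2}$. The Polyakov loop terms then dominate every susceptibility at low temperature.

Equation (18) also bears on the question raised in [11]. For corrections due to meson exchange, the terms linear in $L$ and $\bar L$ keep their one-loop form, with the pole mass in the exponent and the kinetic mass in the prefactor. Gluonic corrections are not covered.

The exponents in (12) and (13) cannot be improved. For $p_1$ this follows from (15). For a stiff potential, the derivation of (19) also applies on $|\xi|=\frac14$, and gives

$$
p_2=-2^{-5/2}\,3^{-3/2}\,\mathcal N\,e^{-6M/T}\big(1+o(1)\big).
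$$

The limiting kurtosis in (17) contains no parameter. It behaves as $1-3\lambda/\sqrt2$ for small $\lambda$ and as $-1/(4\ln^2\lambda)$ for large $\lambda$. On this branch the kurtosis thus changes sign within a window $\mu_B-3M=O(T)$, although the pressure is analytic there.

## V. Summary and conclusions

We have extended the Silver Blaze analysis of [1] from a two-loop frequency sum to self-consistent vertex expansions of any finite order, and from $T=0$ to finite temperature. Regularity of the vacuum flow implies that the thermal flow exists at low temperature. The pressure is then a convergent series in the baryon fugacity, with optimal exponential bounds.

With an isolated quark pole, the Yukawa truncation yields the leading asymptotics of all susceptibilities. For stiff potentials it also yields their behaviour across the onset. Equations (15)–(17) are analytic benchmarks for numerical flows, and the only input they need from the matter sector is $M$ and $M_*$.

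The results have the following limits:

* They are asymptotic in $T$. We have not estimated the constants at freeze-out temperatures, and we make no new comparison with lattice or STAR data.
* The vacuum conditions are proved only at weak coupling. At phenomenological couplings they must be checked on a vacuum solution.
* We follow the branch connected to the vacuum. A first-order transition to another branch may pre-empt it.
* The Yukawa truncation contains no bound nucleon. As in [1], the baryon threshold is $3M$.

## Appendix A: Bounds on the flow

### 1. Stability

Joining two kernels at a common time gives a kernel whose norm (4) is at most the product of their norms. This is because the diameters of overlapping sets are subadditive. The identity $G=G_\circ-G_\circ(K^{(2)}+R)G$ bounds $\|G\|_{\infty,\varepsilon}$ in terms of $\|G\|_\varepsilon$ and $\|K\|_\varepsilon$. It also shows that $G-G_\circ$ is continuous in time.

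Open a diagram in (3) at the line $S$. What remains is a tree, which is bounded by the product of the norms of its parts. Closing the loop costs at most

$$
\int_{\vec q}\|S\|_{\infty,\varepsilon}\le\|G\|_{\infty,\varepsilon}\,\|G\|_\varepsilon\int_{\vec q}|\dot R| ,
$$

and the last integral is bounded for $k\le\Lambda$.

If $K$ changes by $\delta K$ with $\|G\|\,\|\delta K\|<\frac12$, the new propagator is given by a convergent Neumann series. Hence $F$ is holomorphic and Lipschitz on balls of fixed radius around any trajectory with bounded $K$ and $G$. The same holds on the thermal circle, with constants uniform as $T\to0$.

Picard iteration and Gronwall's inequality now give the stability property. Suppose that such a trajectory solves the integrated flow equation, including its initial condition, up to a sufficiently small error $\eta$. Then there is a unique exact solution on $[0,\Lambda]$. It lies within $C\eta$ of the trajectory and depends holomorphically on the initial data.

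### 2. Windings

Periodisation does not increase norms and commutes with the formation of trees. In particular, $\mathrm{Per}\,G$ is the propagator belonging to $\mathrm{Per}\,K$.

Let $v$ be the time difference between the two opened legs of a diagram. On the circle, $S(v)$ is replaced by $\sum_jS(v+j\beta)$. The term $j=0$ reproduces $\mathrm{Per}\,F_\infty(K)$. The other terms obey

$$
|S(v+j\beta)|\le\|S\|_{\infty,\varepsilon}\,e^{-\varepsilon|j|\beta}\,e^{\varepsilon|v|},
$$

and $e^{\varepsilon|v|}$ is absorbed by the weight of the tree. Thus, for each diagram,

$$
\|F_\beta(\mathrm{Per}\,K)-\mathrm{Per}\,F_\infty(K)\|\le\frac{2}{e^{\varepsilon\beta}-1}\int_{\vec q}\|S\|_{\infty,\varepsilon}\,\|\text{tree}\|_\varepsilon . \tag{A1}
$$

For $n=0$ the difference involves $\sum_{j\ne0}G(j\beta)$, which is $O(e^{-\varepsilon\beta})$ as well.

### 3. The weights of (P1)

In the Yukawa truncation the loop integral is $k^3/6\pi^2$ times an angular average. We show that the weight (P1) of a diagram is at most the product of the weights of its parts. Write each exponent as the integral over a time $t$ of a rate, and compare the rates.

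If $t$ lies between the earliest and the latest external time, some part of the diagram spans $t$. This part supplies at least the rate $m_2$.

If $t$ lies between the two external quark times, the required rate is $m_1+m_2$. The open quark line must cross $t$. If it does so inside a vertex, that vertex supplies $m_1+m_2$. If it does so on a propagator, the propagator supplies $m_1$. The rest of the loop connects the two ends of this propagator, so it crosses $t$ again and supplies at least $m_2$.

The estimates of App. A.1 therefore hold with these weights. In particular, in the norm of (P1),

$$
\|\partial_kK^{(n)}_k\|\le Ck^3,\qquad n\ge1. \tag{A2}
$$

### 4. Weak coupling

Set $h=gh_0$, $\sigma_0=s_0/g$ and $V_\Lambda(\rho)=g^{-2}v(g^2\rho)$. The tree-level masses are then independent of $g$. We take them to be positive and call the quark mass $M_\Lambda$. All initial vertices with three or more legs are $O(g)$. The vertices with $n\le1$ do not feed back into the flow.

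The free flow is regular, so App. A.1 gives regularity for small $g$. The curvature at $\sigma_0$ stays positive, and $c_\sigma$ is chosen to make $\sigma_0$ stationary. This proves (V).

Next choose $m_2$ below the meson masses, and $m_1$ with $m_2\le m_1<M_\Lambda<m_1+m_2$. By App. A.3 the same argument gives the bounds in (P1). It also shows that the $k$-derivative of the quark self-energy is $O(gk^3)$.

In a strip slightly wider than $|\mathrm{Re}\,\omega|\le M_\Lambda$ we then have

$$
\Delta_k=M_\Lambda^2+k^2-\omega^2+O\big(g(1+|\omega|)\big).
$$

By Rouché's theorem, any zeros in the strip form one simple pair $\pm E_k$ near $\pm(M_\Lambda^2+k^2)^{1/2}$. They are real by conjugation symmetry. For $k>0$,

$$
\partial_kE_k=\frac{2k+O(gk^3)}{-\Delta_k'(E_k)}>0 .
$$

Thus (P1) and (P2) hold with $M=E_0$.

## Appendix B: Proof of Result 3

In the estimates we use units with $M=1$ and write $\ell=(k^2+T)^{1/2}$.

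### 1. The vacuum propagator

By (P1), $A_k$ and $B_k$ are analytic for $|\mathrm{Re}\,\omega|<m_1+m_2$. By (A2), $\Delta_k=\Delta_0+k^2+O(k^4)$ near $\omega=M$. For $k$ below some $k_1>0$ there is thus a simple real zero

$$
E_k=M+\frac{k^2}{2M_*}+O(k^4).
$$

Condition (P2) forces $M_*>0$. By compactness, a slightly wider strip contains no zeros other than $\pm E_k$ for $k\le k_1$, and no zeros at all for $k>k_1$. Since $\hat G-\hat G_\circ=O(\omega^{-2})$, we may shift the inversion contour and obtain, for some $\delta>0$,

$$
G_{q,k}(\tau)=\theta(\tau)\,\Pi_ke^{-E_k\tau}+\theta(-\tau)\,\Pi'_ke^{E_k\tau}+O\big(e^{-(M+\delta)|\tau|}\big). \tag{B1}
$$

The pole terms are absent for $k>k_1$. Together with Result 1, this shows that $\mu_*=M$.

The residue $\Pi_k$ is the numerator of (10) at $\omega=E_k$, divided by $-\Delta_k'(E_k)$. At $k=0$ we have $B=\pm A$ at the pole, so $\Pi_0$ is proportional to $1\pm\gamma_0$. With $\dot R^q=i\vec\gamma\cdot\vec n$, this gives

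$$
\Pi_k\dot R^q\,\Pi_k=O(k),\qquad \mathrm{tr}_{\rm Dirac}\,\Pi_k\dot R^q=\frac{2k}{M_*}+O(k^3). \tag{B2}
$$

### 2. The comparison trajectory

Let $\bar K_k$ be the periodised image (7) of the vacuum vertices. We have $|\mathrm{Re}\,\nu_a|\le M+CT$, so (P1) makes $\bar K_k$ uniformly bounded, even slightly above the threshold. Its quark propagator $\bar G_q$ has the Fourier coefficients $\hat G_q(\nu_a+2\pi ijT)$.

Take a colour with $\mathrm{Re}\,\nu_a\ge0$; the other case follows by charge conjugation. For $0<\tau<\beta$,

$$
\bar G_q=\Pi_k\,\psi(\tau)+\text{bounded terms},\qquad \psi(\tau)=\frac{e^{(\nu_a-E_k)\tau}}{1+y_k},\qquad y_k=x_ae^{-\beta(E_k-M)} . \tag{B3}
$$

The remaining terms are bounded in both $L^1$ and $L^\infty$. Since $\mathcal X$ is star-shaped, $|1+y_k|\ge c$. Hence $\|\psi\|_\infty\le C$ and $\|\psi\|_1\le C\ell^{-2}$. Using (B2) and $\dot R^\phi=2k$, we find

$$
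\|\bar G_q\|_1\le C\ell^{-2},\qquad \|\bar S_q\|_\infty\le C\ell^{-1},\qquad \|\bar G_\phi\|_1\le C,\qquad \|\bar S_\phi\|_\infty\le C\ell . \tag{B4}
$$

### 3. Power counting

Assign the degree $d=2n_\phi+n_q$ to a vertex with $n_\phi$ meson legs and $n_q$ quark legs. For the exact solution $K=\bar K+\delta K$, define

$$
D_k=\max_{d\ge2}\ \ell^{\,d-2}\,\|\delta K_k^{[d]}\| .
$$

Suppose for the moment that $D_k\le c_0\ell^2$ with a small constant $c_0$. The quark self-energy has $d=2$ and the meson self-energy has $d=4$. In both cases $\|\bar G\|_1\|\delta K^{(2)}\|\le CD_k\ell^{-2}$. Moreover,

$$
G=(1+\bar G\,\delta K^{(2)})^{-1}\bar G,\qquad S=(1+\bar G\,\delta K^{(2)})^{-1}\,\bar S\,(1+\delta K^{(2)}\bar G)^{-1}.
$$

So $G$ and $S$ also satisfy (B4). They differ from $\bar G$ and $\bar S$ by at most $CD_k\ell^{-2}$ times these bounds. Every vertex in a loop has degree $d_i\ge4$. It is bounded by $C\ell^{4-d_i}$, and differs from its comparison value by at most $D_k\ell^{-2}\ell^{4-d_i}$.

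Consider a diagram of external degree $d$ with $r_\phi$ meson lines and $r_q$ quark lines, counting $S$ as one line. It has $r_\phi+r_q$ vertices, and $\sum_id_i=d+4r_\phi+2r_q$. Its factors contribute as follows:

* the vertices give $\ell^{2r_q-d}$;
* the lines give $\ell^{1-2r_q}$, whether $S$ is a quark or a meson line;
* the momentum integral gives $k^3\le\ell^3$.

Therefore

$$
\|F_\beta^{[d]}(\bar K)\|\le C\ell^{4-d},\qquad \|F_\beta^{[d]}(K)-F_\beta^{[d]}(\bar K)\|\le CD_k\,\ell^{2-d}. \tag{B5}
$$

### 4. Closing the estimate

We claim that

$$
\|F^{[d]}_\beta(\bar K)-\partial_k\bar K^{[d]}\|\le C\ell^{4-d}e^{-c\beta k^2}. \tag{B6}
$$

Fix a large constant $C_1$. For $k^2\le C_1T$, the two terms are bounded separately, by (B5) and (A2).

For $k^2>C_1T$, the shifted vacuum propagator decays at a rate of at least $2ck^2$, by (B1). The bounds (B4) then hold at $T=0$ with the weight $\varepsilon=ck^2$. Inserting them in (A1), with the same power counting, gives (B6).

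Now integrate from $\Lambda$, where $\delta K=0$. Multiply by $\ell^{d-2}$, which is non-decreasing in $k$. This gives

$$
D_k\le C\int_k^\Lambda dk'\,\Big[D_{k'}+(k'^2+T)\,e^{-c\beta k'^2}\Big].
$$

By Gronwall's inequality,

$$
D_k\le C\,T^{3/2}e^{-c\beta k^2/2}. \tag{B7}
$$

Hence $D_k\ell^{-2}\le CT^{1/2}$, which is below $c_0$ for small $T$. The provisional assumption can therefore never fail, and the solution continues to $k=0$. It is holomorphic in $\nu$, and $2\pi iT$-periodicity of the potential follows as in Sec. III B.

### 5. The potential

The flow of the field-independent term is

$$
\partial_kV(\sigma_0)=\frac{k^3}{6\pi^2}\Big[k\,\mathrm{tr}\,G_\phi(0)-\mathrm{tr}\,\dot R^qG_q(0)\Big],
$$

where the angular average is understood. We first replace $G$ by $\bar G$. Use $G-\bar G=-\bar G\,\delta K^{(2)}G$, cyclicity of the trace and (B4). The bracket changes by at most $CD_k/\ell$. By (B7), the integrated error is $O(T^3)$.

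Next we subtract the vacuum flow. The meson terms and the remainder in (B1) give exponentially small contributions. By (B3), the quark pole contributes $-\Pi_k\,y_k/(1+y_k)$ to the difference of the equal-time propagators. With (B2), each colour adds

$$
-\frac{N_f}{3\pi^2M_*}\int_0^\infty dk\,\frac{k^4\,x_ae^{-k^2/2M_*T}}{1+x_ae^{-k^2/2M_*T}}+O(T^{7/2})=\mathcal N\,\mathrm{Li}_{5/2}(-x_a)+O(T^{7/2})
$$

to $V(\sigma_0)$. The antiquark pole gives the same expression with $\bar x_a$.

It remains to solve the equation of motion for $\sigma$. By (B7) at $k=0$, the $n$th derivative of $V$ at $\sigma_0$ differs from its vacuum value by $O(T^{5/2-n})$. Put $\sigma-\sigma_0=T^{3/2}s$. For bounded $s$,

$$
V(\sigma)-V(\sigma_0)=T^3\Big[v_1s+\tfrac12V''_{\rm vac}(\sigma_0)\,s^2+O(T^{1/2})\Big],\qquad v_1=O(1).
$$

By (V), there is a unique stationary point in a sufficiently large fixed disc in $s$, and it is holomorphic in $z$. It changes the potential by $O(T^3)$. This proves (11). ∎
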